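\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

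\begin{document}

\title[Short maximal exceptional collections]{Short maximal exceptional collections\\ on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an exceptional object on a rational surface need not belong to any full exceptional collection, and that rational surfaces of arbitrarily large Picard number carry exceptional collections of three line bundles which cannot be extended at all.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

The derived category of a smooth projective rational surface has a full exceptional collection by \cite{Orl92}. The extension problem asks to what extent a given exceptional collection can be completed to a full one. On del Pezzo surfaces it was solved by Kuleshov and Orlov \cite{KO94}.

\begin{thmA}[Kuleshov--Orlov]\label{thm:KO}
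Every exceptional collection on a del Pezzo surface is a part of a full exceptional collection.
\end{thmA}

An exceptional collection on a surface $X$ is \emph{maximal} if it is not a part of a longer one. The length of any exceptional collection is at most the rank of the Grothendieck group $K_0(X)$. If $X$ is the blowup of $\pr^2$ at $n$ points, then this rank is $n+3$, and it is the length of every full collection.

Krah \cite{Kra24} discovered that Theorem \ref{thm:KO} fails on the blowup of $\pr^2$ at ten general points: this surface has an exceptional collection of $13$ line bundles which is not full. Its orthogonal complement is a \emph{phantom}, that is, a nonzero admissible subcategory with trivial Grothendieck group. Krah's collection has the expected length, and each of its members lies in some full collection. Thus two forms of the extension problem remained. Can every exceptional collection on a rational surface be extended to the length $\rk K_0(X)$, so that Theorem \ref{thm:KO} holds up to phantoms? Does every single exceptional object belong to a full collection?

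We answer both questions in the negative. Our main result says that the length of a maximal collection can stay bounded while the rank of $K_0(X)$ tends to infinity.

\begin{thmA}\label{thm:main}
Let $X$ be the blowup of $\pr^2_\C$ at $n\geq132$ general points.
\begin{enumerate}[\normalfont (a)]
\item If $n$ is divisible by $4$, then $X$ has a maximal exceptional collection which consists of three line bundles.
\item For every multiple $k$ of $4$ with $132\leq k\leq n$, the surface $X$ has a maximal exceptional collection of length $n+3-k$. Its orthogonal complement has Grothendieck group $\Z^k$ and contains no exceptional object.
\end{enumerate}
In particular, $X$ has a maximal exceptional collection of length at most $6$.
\end{thmA}

The obstruction to extending these collections is a parity condition: the number $\chi(F,F)$ is even for each object $F$ of the complement. We show in Proposition \ref{prop:sharp} that both the length three and the divisibility by $4$ are optimal for this obstruction.

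The three line bundles are built from two divisor classes on the blowup at ten points, both divisible by $2$ and without cohomology. We fix the first class and move the second one by the affine Weyl group of nine of the points. This does not change the cohomology of the second class, but it makes the intersection number of the two classes arbitrarily large. This number in turn determines how many further points have to be blown up, see Theorem \ref{thm:pairs}.

Ten points already suffice for a negative answer to both questions.

\begin{thmA}\label{thm:ten}
Let $X$ be the blowup of $\pr^2_\C$ at ten general points.
\begin{enumerate}[\normalfont (a)]
\item The cone $P$ of a nonzero morphism $\OO_X[-2]\to\omega_X$ is an exceptional object, and every exceptional collection containing $P$ has length at most $11$. In particular, $P$ belongs to no full exceptional collection.
\item There exist maximal exceptional collections on $X$ of lengths $9$, $11$ and $13$.
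\end{enumerate}
\end{thmA}

\medskip

\noindent{\sc Comparison with the literature}

\medskip

Maximal exceptional collections of different lengths were found by B\"ohning, Graf von Bothmer and Sosna \cite{BBS14} on the classical Godeaux surface, which is of general type; the lengths are $9$ and $11$. They deduced that the Jordan--H\"older property for semiorthogonal decompositions fails on some rational fourfolds. Kuznetsov \cite{Kuz13} then used a quiver of Bondal to give an example on a rational threefold. The idea of excluding exceptional objects from a complement by means of its Euler form comes from these two papers. Theorems \ref{thm:main} and \ref{thm:ten} show that the Jordan--H\"older property fails on rational surfaces even if one disregards phantoms. As far as we know, they give the first admissible subcategories of rational surfaces which have a nonzero Grothendieck group and no exceptional objects.

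In the positive direction, Theorem \ref{thm:KO} holds on the second Hirzebruch surface \cite{IOU21}, and every admissible subcategory of $\Db(\pr^2)$ is generated by an exceptional collection \cite{Pir23}. Numerically exceptional collections of length $\rk K_0(X)$ on surfaces were analysed in \cite{Per18,Via17,Kuz17}. In particular, there are none on an Enriques surface, whose Euler form is symmetric and indefinite \cite{Via17}. The proof of Theorem \ref{thm:ten}(a) finds the same obstruction in the complement of one object on a rational surface.

Two ingredients of Theorem \ref{thm:main} have been used before in related contexts. The class without cohomology from which we start is provided by a theorem of Ciliberto and Miranda \cite{CM11}, and it also occurs in Krah's collection. Translations in the affine Weyl group are used in \cite[\S4]{LSX26} to produce $({-}1)$-curves whose intersections with a fixed class are unbounded; in Lemma \ref{lem:degrees} we apply them to pullbacks of lines.

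We do not know whether a rational surface can have a maximal exceptional collection of length one or two, and we do not treat blowups at nine points.

\section{Preliminaries}\label{sec:prelim}

All surfaces in this paper are smooth, projective, rational and defined over $\C$. Linear and numerical equivalence agree on such a surface $X$, and we use the same symbol for a divisor and for its class in $\Pic(X)$. We write $\Db(X)$ for the bounded derived category of coherent sheaves. A divisor $L$ is \emph{acyclic} if $H^i\big(X,\OO_X(L)\big)=0$ for all $i$. By Serre duality, $L$ is acyclic if and only if $K_X-L$ is acyclic.

\begin{notation}\label{not:blowup}
We denote by $X_n$ the blowup of $\pr^2$ at $n$ distinct ordered points, by $H$ the pullback of a line, and by $E_1,\dots,E_n$ the exceptional curves. These classes form a basis of $\Pic(X_n)$, by means of which we identify the Picard groups for all configurations of $n$ points. We set
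$$(d;m_1,\dots,m_n)\coloneqq dH-m_1E_1-\dots-m_nE_n,$$
and we indicate repeated entries by exponents. For $k\leq n$ we regard $\Pic(X_k)$ as a subgroup of $\Pic(X_n)$ via pullback.
\end{notation}

A property holds for \emph{general} points if it holds on a nonempty Zariski open subset of the configuration space, and for \emph{very general} points if it holds on a countable intersection of such subsets. By semicontinuity, a cohomology group of a given class vanishes for general points as soon as it vanishes for one configuration.

\subsection{Exceptional collections}

We refer to \cite{Bon89} for the basic theory. An object $F\in\Db(X)$ is \emph{exceptional} if $\RHom(F,F)=\C$. A sequence $(F_1,\dots,F_\ell)$ of exceptional objects is an \emph{exceptional collection} if $\RHom(F_j,F_i)=0$ whenever $i<j$. Its \emph{complement} is the admissible subcategory
$$\cB\coloneqq\big\{F\in\Db(X)\mid\RHom(F_i,F)=0\text{ for }i=1,\dots,\ell\big\},$$
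and the collection is \emph{full} if $\cB=0$. We have
\begin{equation}\label{eq:K0}
K_0(X)=K_0(\cB)\oplus\Z[F_1]\oplus\dots\oplus\Z[F_\ell].
\end{equation}
Line bundles on $X$ are exceptional, and $\big(\OO_X(L_1),\dots,\OO_X(L_\ell)\big)$ is an exceptional collection precisely when $L_i-L_j$ is acyclic for all $i<j$.

Two adjacent members $(F,G)$ of an exceptional collection may be replaced by the left mutation $(\mathbb L_FG,F)$, where
$$\mathbb L_FG\coloneqq\Cone\big(\RHom(F,G)\otimes F\to G\big),$$
or dually by the right mutation $(G,\mathbb R_GF)$. The result is again an exceptional collection.

\begin{lem}\label{lem:maximal}
An exceptional collection whose complement contains no exceptional object is maximal.
\end{lem}

\begin{proof}
Suppose that an object can be inserted at some position of the collection. Mutating it successively to the left through all the objects which precede it, we obtain an exceptional object in the complement.
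\end{proof}

If $\pi\colon X_n\to X_k$ is the contraction of $E_{k+1},\dots,E_n$, then the blowup formula \cite{Orl92} gives the semiorthogonal decomposition
\begin{equation}\label{eq:orlov}
\Db(X_n)=\big\langle\pi^*\Db(X_k),\OO_{E_{k+1}},\dots,\OO_{E_n}\big\rangle,
\end{equation}
where the derived pullback $\pi^*$ is fully faithful. Taking $k=0$, we get a full exceptional collection of length $n+3$ on $X_n$.

\subsection{The Euler form}

For $F\in K_0(X)$ we set
$$r(F)\coloneqq\rk F\quad\text{and}\quad d(F)\coloneqq K_X\cdot c_1(F).$$
Since $\chi(\OO_X)=1$, the Riemann--Roch theorem reads
\begin{align*}
\chi(F,G)={}&r(F)r(G)+\tfrac12\big(r(G)d(F)-r(F)d(G)\big)\\
&+r(F)\ch_2(G)+r(G)\ch_2(F)-c_1(F)\cdot c_1(G).
\end{align*}
We use three consequences of this formula, in which $L$ is any divisor:
\begin{align}
\chi\big(\OO_X(L),F\big)&=\chi(F)-L\cdot c_1(F)+\tfrac12r(F)\,L\cdot(L+K_X),\label{eq:line}\\
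\chi(F,G)-\chi(G,F)&=r(G)d(F)-r(F)d(G),\label{eq:skew}\\
\chi(F,F)&=r(F)^2+2r(F)\ch_2(F)-c_1(F)^2.\label{eq:square}
\end{align}

\subsection{The Weyl group}\label{subsec:weyl}

For $n\geq3$, let $W_n$ be the group of isometries of $\Pic(X_n)$ generated by the permutations of $E_1,\dots,E_n$ and by the reflection in $H-E_1-E_2-E_3$. It fixes the canonical class, and $W_n\subseteq W_{n+1}$. The generators are induced by reorderings of the points and by the quadratic transformation centred at the first three points, and these operations take general configurations to general configurations, see \cite[Chapter VI]{DO88}. Therefore, for fixed $w\in W_n$ and $L\in\Pic(X_n)$ and for general points, the class $w(H)$ is nef and
\begin{equation}\label{eq:invariance}
h^i\big(X_n,w(L)\big)=h^i(X_n,L)\quad\text{for all }i.
\end{equation}

Now let $n=9$ and set $\delta\coloneqq-K_{X_9}=(3;1^9)$. Then $W_9$ is the affine Weyl group of type $E_8^{(1)}$. By \cite[\S6.5]{Kac90}, for each $\alpha\in\Pic(X_9)$ with $\alpha\cdot\delta=0$ it contains the \emph{translation}
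\begin{equation}\label{eq:translation}
T_\alpha(x)\coloneqq x+(x\cdot\delta)\alpha-\big(x\cdot\alpha+\tfrac12(x\cdot\delta)\alpha^2\big)\delta.
\end{equation}

\subsection{Two results on singular curves}

The first result is the main theorem of \cite{CM11}.

\begin{thm}[Ciliberto--Miranda]\label{thm:CM}
Let $d$ and $m$ be positive integers with $d/m\geq174/55$. Then for ten general points the class $L=(d;m^{10})$ satisfies $h^0(X_{10},L)=\max\{0,\chi(L)\}$.
\end{thm}

The second one is \cite[Lemma 1]{Xu95}, which sharpens an inequality of Ein and Lazarsfeld \cite{EL93}.

\begin{thm}[Xu]\label{thm:xu}
Let $(C_t)$ be a nonconstant one-parameter family of integral curves on a smooth complex projective surface, and let $x_t\in C_t$ be a family of points with $\mult_{x_t}C_t\geq m\geq2$. Then $C_t^2\geq m(m-1)+1$.
\end{thm}

\section{Even subcategories}\label{sec:even}

\begin{dfn}
An admissible subcategory $\cB\subseteq\Db(X)$ is \emph{even} if $\chi(F,F)$ is even for every $F\in\cB$.
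\end{dfn}

An even subcategory contains no exceptional object. Hence, by Lemma \ref{lem:maximal}, an exceptional collection with even complement is maximal. Evenness is detected by the two linear functions $r$ and $d$.

\begin{lem}\label{lem:parity}
Let $F\in K_0(X)$. Then $\chi(F,F)$ is even if and only if both $r(F)$ and $d(F)$ are even.
\end{lem}

\begin{proof}
Write $r=r(F)$. Since $2\ch_2=c_1^2-2c_2$, the equation \eqref{eq:square} becomes
$$\chi(F,F)=r^2+(r-1)c_1(F)^2-2rc_2(F).$$
This is odd when $r$ is odd. When $r$ is even, it has the parity of $c_1(F)^2$, which is the parity of $K_X\cdot c_1(F)$ by Riemann--Roch.
\end{proof}

The following criterion reduces Theorem \ref{thm:main}(a) to a statement about divisors.

\begin{prop}\label{prop:triple}
Let $B,B'\in2\Pic(X)$, and assume that $B$, $B'$ and $B+B'-K_X$ are acyclic. Then
$$\big(\OO_X,\ \OO_X(B'-K_X),\ \OO_X(-B)\big)$$
is an exceptional collection with even complement.
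\end{prop}

\begin{proof}
The three differences which have to be acyclic are $K_X-B'$, $B$ and $B+B'-K_X$. The first one is acyclic by Serre duality, and the other two by assumption.

Let $F$ be an object of the complement, so that in particular $\chi(F)=0$. As $\chi(B)=\chi(B')=0$, we have
$$\tfrac12B\cdot(B-K_X)=\tfrac12B'\cdot(B'-K_X)=-1.$$
Thus, \eqref{eq:line} applied to $L=-B$ and to $L=B'-K_X$ gives
$$0=B\cdot c_1(F)-r(F)\quad\text{and}\quad0=d(F)-B'\cdot c_1(F)-r(F).$$
Since $B$ and $B'$ are divisible by $2$, the first equation shows that $r(F)$ is even, and then the second one shows that $d(F)$ is even. We conclude by Lemma \ref{lem:parity}.
\end{proof}

The next result is not needed for the construction, but it explains the numbers in Theorem \ref{thm:main}.

\begin{prop}\label{prop:sharp}
Assume that an exceptional collection of length $\ell$ on $X_n$ has even complement $\cB$. Then:
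\begin{enumerate}[\normalfont (a)]
\item $\ell\geq3$,
\item the rank $n+3-\ell$ of $K_0(\cB)$ is divisible by $4$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be a Gram matrix of the Euler form on $K_0(\cB)$. The Euler form on $K_0(X_n)$ has determinant $1$, since there is a full exceptional collection, and it is block triangular with respect to \eqref{eq:K0}. Therefore, $\det A=1$. By Lemma \ref{lem:parity}, the functions $r$ and $d$ take even values on $K_0(\cB)$.

For (a), set $V\coloneqq K_0(X_n)\otimes\Z/2$. Evaluating on $\OO_{X_n}$ and $\OO_{X_n}(H)$, we see that $r$ and $d$ are linearly independent on $V$, hence their common kernel $V_0$ has codimension $2$. The subspace $K_0(\cB)\otimes\Z/2$ has codimension $\ell$ in $V$ and lies in $V_0$. The two subspaces are different: the Euler form is nondegenerate on $K_0(\cB)\otimes\Z/2$, whereas $V_0$ contains the nonzero class of a skyscraper sheaf $\OO_x$, and $\chi(\OO_x,\cdot)=r$ vanishes on $V_0$. Thus, $\ell\geq3$.

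For (b), note that $A\equiv A^T\pmod4$ by \eqref{eq:skew}. Hence $A$ is congruent modulo $4$ to a symmetric integral matrix $S$ with even diagonal, and $\det S\equiv1\pmod4$. Over the $2$-adic integers, an even symmetric form with odd determinant is an orthogonal sum of, say, $s$ binary forms, each with determinant congruent to $-1$ modulo $4$. Therefore, $A$ has size $2s$ and $(-1)^s\equiv1\pmod4$, which proves (b).
\end{proof}

\section{Acyclic classes with large intersection}\label{sec:pairs}

In this section we work with ten points. The pairs of classes that we construct satisfy all the hypotheses of Proposition \ref{prop:triple}, except that the third class has global sections, whose number we control.

\begin{thm}\label{thm:pairs}
Let $h\geq34$ be an integer, let $X_{10}$ be the blowup of $\pr^2$ at ten general points, and let $K$ be its canonical class. Then there exist $B,B'\in2\Pic(X_{10})$ such that:
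\begin{enumerate}[\normalfont (a)]
\item $B$ and $B'$ are acyclic,
\item the class $M\coloneqq B+B'-K$ satisfies $h^0(M)=4h-14$ and $h^1(M)=h^2(M)=0$.
\end{enumerate}
\end{thm}

The class $B'$ is obtained from $B$ by means of the next lemma.

\begin{lem}\label{lem:degrees}
For every integer $h\geq1$ there exists $w\in W_9$ with $H\cdot w(H)=h$.
\end{lem}

\begin{proof}
\emph{Step 1.}
We first treat $h\leq9$. Consider the classes
\begin{align*}
H_1&=(1;0^9), & H_2&=(2;1^3,0^6), & H_3&=(3;2,1^4,0^4),\\
H_4&=(4;3,1^6,0^2), & H_5&=(5;4,1^8), & H_6&=(6;3^2,2^4,1,0^2),\\
H_7&=(7;3^4,2^3,0^2), & H_8&=(8;3^7,0^2), & H_9&=(9;4^4,2^4,0).
\end{align*}
They all belong to the orbit $W_9\cdot H$. Indeed, quadratic transformations centred at three points of largest multiplicity give, up to permutations,
\begin{gather*}
H_5\mapsto H_4\mapsto H_3\mapsto H_2\mapsto H_1,\qquad H_8\mapsto H_7\mapsto(5;3,2^3,1^3,0^2)\mapsto H_3,\\
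H_9\mapsto(6;4,2^4,1^3,0)\mapsto(4;2^3,1^3,0^3)\mapsto H_2,\qquad H_6\mapsto(4;2^3,1^3,0^3).
\end{gather*}

\medskip

\emph{Step 2.}
Now we reach all the other values by translations. By the four-square theorem we may write
$$h=e+9(a_1^2+a_2^2+a_3^2+a_4^2)\quad\text{with }1\leq e\leq9\text{ and }a_i\in\Z.$$
The list in Step 1 shows that there are four disjoint pairs of indices $\{p_i,q_i\}$ such that $H_e\cdot E_{p_i}=H_e\cdot E_{q_i}$. Set $\alpha\coloneqq\sum_{i=1}^4a_i(E_{p_i}-E_{q_i})$. Then $\alpha$ is orthogonal to $\delta$, $H$ and $H_e$, and $\alpha^2=-2\sum a_i^2$. Since $H\cdot\delta=H_e\cdot\delta=3$, the formula \eqref{eq:translation} yields
$$H\cdot T_\alpha(H_e)=H\cdot\big(H_e+3\alpha-\tfrac32\alpha^2\,\delta\big)=e-\tfrac92\alpha^2=h.$$
As $T_\alpha(H_e)\in W_9\cdot H$, the lemma follows.
\end{proof}

The vanishing in Theorem \ref{thm:pairs}(b) comes from a bound on a Seshadri constant.

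\begin{lem}\label{lem:nef}
Let $H'\in W_9\cdot H$ be a class with $h\coloneqq H\cdot H'\geq34$. Then the class $H+H'-13K$ is nef and big on the blowup of $\pr^2$ at ten very general points.
\end{lem}

\begin{proof}
Let $Y$ be the blowup at the first nine points, let $x\in Y$ be the tenth point, and set
$$L\coloneqq H+H'+13\delta\in\Pic(Y).$$
The class $\delta$ is represented by a smooth elliptic curve $D$ with $D^2=0$, hence it is nef. The classes $H$ and $H'$ are nef by \S\ref{subsec:weyl}. Thus $L$ is nef, and
\begin{equation}\label{eq:Lsquare}
L^2=(2+2h)+26\cdot6=2h+158\geq226.
\end{equation}
We have $H+H'-13K=L-13E_{10}$, and this class has positive square by \eqref{eq:Lsquare}. It therefore suffices to show that
\begin{equation}\label{eq:seshadri}
L\cdot C\geq13m
\end{equation}
for every integral curve $C\subseteq Y$ with $m\coloneqq\mult_xC\geq1$.

Pairs consisting of an integral curve on $Y$ and a point of given multiplicity on it are parametrised by countably many varieties. Since $x$ is very general, we may assume that $x\notin D$, and that $(C,x)$ belongs to an irreducible family of such pairs whose marked points are dense in $Y$. In particular, $C$ moves and $C^2\geq0$.

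\medskip

\emph{Step 1.}
Suppose that $m=1$. We claim that $\delta\cdot C>0$. Otherwise the Hodge index theorem gives $C\sim s\delta$, where $s=C\cdot E_1$ is a positive integer. The line bundle $\OO_D(D)$ has degree $0$ and is not torsion, because the nine points are very general. By induction on $s$ it follows that $h^0(Y,s\delta)=1$, hence $C=sD$. This is impossible since $x\notin D$, which proves the claim. Consequently, $L\cdot C\geq13\,\delta\cdot C\geq13$.

\medskip

\emph{Step 2.}
Suppose that $m\geq2$. Then $C^2\geq m^2-m+1\geq\frac34m^2$ by Theorem \ref{thm:xu}. The Hodge index theorem and \eqref{eq:Lsquare} give
$$(L\cdot C)^2\geq L^2\,C^2\geq\tfrac34\cdot226\,m^2>169m^2.$$
This shows \eqref{eq:seshadri} in the remaining case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
By Lemma \ref{lem:degrees} there exists $w\in W_9\subseteq W_{10}$ such that the class $H'\coloneqq w(H)$ satisfies $H\cdot H'=h$. Set
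$$B\coloneqq2H-12K=(38;12^{10})\quad\text{and}\quad B'\coloneqq w(B)=2H'-12K.$$
Both classes are divisible by $2$.

We have $\chi(B)=\binom{40}{2}-10\binom{13}{2}=0$, and $h^2(B)=h^0(K-B)=0$ because $H\cdot(K-B)<0$. Since $38/12>174/55$, Theorem \ref{thm:CM} gives $h^0(B)=0$. Therefore $B$ is acyclic, and so is $B'$ by \eqref{eq:invariance}. This proves (a).

For (b), write $S\coloneqq H+H'$, so that
$$M=2S-25K\quad\text{and}\quad M-K=2(S-13K).$$
For very general points the class $M-K$ is nef and big by Lemma \ref{lem:nef}, hence $h^1(M)=h^2(M)=0$ by the Kawamata--Viehweg vanishing theorem. By semicontinuity, the same vanishing holds for general points. Finally, from $S^2=2h+2$, $S\cdot K=-6$ and $K^2=-1$ we compute
\begin{align*}
h^0(M)=\chi(M)&=1+(2S-25K)\cdot(S-13K)\\
&=1+(4h+4)+306-325=4h-14.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to remove the sections of $M$ by blowing up more points.

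\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k$ be a multiple of $4$ with $132\leq k\leq n$, and write $k=4h-4$, so that $h\geq34$.

\medskip

\emph{Step 1.}
We first construct an exceptional collection of three line bundles with even complement on the blowup $X_k$ at the first $k$ points.

Let $B$, $B'$ and $M$ be the classes on $X_{10}$ given by Theorem \ref{thm:pairs}. The surface $X_k$ is the blowup of $X_{10}$ along a set $Z$ of $k-10=4h-14$ general points. The classes $B$ and $B'$ remain acyclic and divisible by $2$ on $X_k$. Moreover,
$$B+B'-K_{X_k}=M-E_{11}-\dots-E_k,$$
and therefore
\begin{equation}\label{eq:ideal}
H^i\big(X_k,B+B'-K_{X_k}\big)\simeq H^i\big(X_{10},\mathcal I_Z(M)\big)\quad\text{for all }i.
\end{equation}
A general point imposes one condition on any nonzero space of sections, and $Z$ consists of exactly $h^0(M)$ general points. Hence the evaluation map
$$H^0\big(X_{10},\OO_{X_{10}}(M)\big)\to H^0\big(Z,\OO_Z(M)\big)$$
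is an isomorphism. Since $h^1(M)=h^2(M)=0$, all the groups in \eqref{eq:ideal} vanish. By Proposition \ref{prop:triple}, the line bundles
$$\mathcal L_1\coloneqq\OO_{X_k},\quad\mathcal L_2\coloneqq\OO_{X_k}(B'-K_{X_k}),\quad\mathcal L_3\coloneqq\OO_{X_k}(-B)$$
form an exceptional collection whose complement $\cB$ is even. For $k=n$, this and Lemma \ref{lem:maximal} prove (a).

\medskip

\emph{Step 2.}
Now let $\pi\colon X\to X_k$ be the blowup at the remaining points. By \eqref{eq:orlov},
$$\big(\pi^*\mathcal L_1,\pi^*\mathcal L_2,\pi^*\mathcal L_3,\OO_{E_{k+1}},\dots,\OO_{E_n}\big)$$
is an exceptional collection of length $n+3-k$ with complement $\pi^*\cB\simeq\cB$. This category contains no exceptional object by Step 1, and $K_0(\cB)\simeq\Z^k$ by \eqref{eq:K0}. Together with Lemma \ref{lem:maximal}, this gives (b). For the last assertion, take $k=4\lfloor n/4\rfloor$.
\end{proof}

\begin{rem}
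The bound $132$ comes from Lemma \ref{lem:nef}, and smaller examples exist. For sixteen general points, the class $N\coloneqq(5;3,1^{15})$ is acyclic, since quintics with a given triple point form a vector space of dimension $15$. The class $2N=(10;6,2^{15})$ has Euler characteristic $0$, and it is not among the special quasi-homogeneous systems with double points, which are classified in \cite{CM98}; hence it is acyclic. Proposition \ref{prop:triple} with $B=2N$ and $B'=K_{X_{16}}-N$ then shows that $\big(\OO,\OO(-N),\OO(-2N)\big)$ is a maximal exceptional collection on $X_{16}$.
\end{rem}

\section{The blowup at ten points}\label{sec:ten}

Throughout this section, $X$ is the blowup of $\pr^2$ at ten general points and $K\coloneqq K_X$. We only use that the points do not lie on a cubic and that no six of them lie on a conic.

\begin{lem}\label{lem:roots}
Let $\rho$ be a class of the form $E_i-E_j$ or $2H-E_{i_1}-\dots-E_{i_6}$, with distinct indices. Then $-K$, $\rho$ and $K+\rho$ are acyclic.
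\end{lem}

\begin{proof}
Each class $L\in\{-K,\rho,-\rho\}$ has $\chi(L)=0$, and $h^0(L)=0$ by the choice of the points. Moreover, $h^2(L)=h^0(K-L)=0$ since $H\cdot(K-L)<0$. Thus $L$ is acyclic. The class $K+\rho$ is Serre dual to $-\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ten}]
\emph{Step 1.}
We begin with (a). The pair $(\OO_X,\omega_X)$ is exceptional by Lemma \ref{lem:roots}, and $\RHom(\OO_X,\omega_X)=\C[-2]$. Hence $P=\mathbb L_{\OO_X}\omega_X$ is an exceptional object of class $[\omega_X]-[\OO_X]$. By Serre duality and \eqref{eq:skew}, every $F\in K_0(X)$ satisfies
\begin{equation}\label{eq:P}
\chi(F,P)=\chi(\OO_X,F)-\chi(F,\OO_X)=-d(F).
\end{equation}

Suppose that $P$ belongs to an exceptional collection of length $\ell$. After mutating the objects which precede $P$ to the right through $P$, we may assume that the collection is $(P,F_2,\dots,F_\ell)$. By \eqref{eq:P}, the classes of the $F_i$ lie in
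$$V\coloneqq\{F\in K_0(X)\otimes\R\mid d(F)=0\}.$$
The Euler form is symmetric on $V$ by \eqref{eq:skew}, hence these classes are orthonormal.

On the other hand, $(r,c_1,\ch_2)$ identifies $V$ with $\R\oplus K^\perp\oplus\R$. Since $K^2=-1$, the intersection form on $K^\perp\subseteq\Pic(X)\otimes\R$ has signature $(1,9)$. By \eqref{eq:square}, the Euler form on $V$ has signature $(10,2)$. Therefore $\ell-1\leq10$. As full collections on $X$ have length $13$, this proves (a).

\medskip

\emph{Step 2.}
Next we exhibit a maximal collection of length $11$. The sequence
$$\big(\OO_X(E_1),\ \omega_X(E_1),\ \OO_X(E_2),\dots,\OO_X(E_{10})\big)$$
is an exceptional collection by Lemma \ref{lem:roots}. Assume that its complement contains an exceptional object, and place this object in front. After tensoring by $\OO_X(-E_1)$ and mutating the pair $(\OO_X,\omega_X)$ to the left, we obtain an exceptional collection of length $12$ containing $P$. This contradicts (a), so the collection is maximal by Lemma \ref{lem:maximal}.

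\medskip

\emph{Step 3.}
Finally, we exhibit a maximal collection of length $9$. Set $Q\coloneqq E_1+\dots+E_7-2H$. Then
$$\big(\OO_X(E_1),\ \omega_X(E_1),\ \OO_X(E_2),\dots,\OO_X(E_7),\ \OO_X(Q)\big)$$
is an exceptional collection by Lemma \ref{lem:roots}. Let $F$ be an object of its complement. We have $\frac12E_i\cdot(E_i+K)=-1$ and $\frac12Q\cdot(Q+K)=-2$. Adding the equations \eqref{eq:line} for $L=E_1,\dots,E_7,Q$, we get
$$0=8\chi(F)-2(E_1+\dots+E_7-H)\cdot c_1(F)-9r(F),$$
hence $r(F)$ is even. Subtracting the equations \eqref{eq:line} for $L=E_1$ and $L=E_1+K$, we get $d(F)=-2r(F)$, which is even as well. Thus the complement is even by Lemma \ref{lem:parity}, and the collection is maximal.

Any full collection is maximal of length $13$, and the proof of (b) is complete.
\end{proof}

\end{document}
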